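\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}

\title{A short proof that graded digraphs have\\ linear oriented Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morawski and Wigderson proved that an $n$-vertex graded digraph with maximum
in-degree $\Delta^-$ and maximum out-degree $\Delta^+$ appears in every
tournament on $10^9\Delta^+(\Delta^-)^2 16^{\Delta^-}n$ vertices. We give a
short, self-contained proof by a single induction on the layers, without the
Lov\'asz local lemma. It yields the stronger bound
$(4\Delta^-+1)16^{\Delta^-+3}n$, which does not depend on the out-degrees.
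\end{abstract}

\section{Introduction}

\subsection{Background}

For a graph $G$, let $r(G)$ be the least $N$ for which a monochromatic copy of
$G$ is unavoidable in two-colorings of the edges of $K_N$. Burr and Erd\H{o}s
\cite{BE} predicted that $r(G)$ is linear in the order of $G$ whenever $G$ is
sparse. This was confirmed for bounded maximum degree by Chv\'atal, R\"odl,
Szemer\'edi and Trotter \cite{CRST}, and for bounded degeneracy by Lee
\cite{Lee}. Very recently, Dragani\'c and Sudakov \cite{DS} obtained the bound
$2^{O(\Delta)}n$ for $n$-vertex graphs of maximum degree $\Delta$, and Chen and
Lin \cite{CL} obtained $2^{O(d^2)}n$ for $d$-degenerate graphs.

The corresponding parameter for an acyclic digraph $D$ is its \emph{oriented
Ramsey number} $\vec r(D)$, the least $N$ for which all $N$-vertex tournaments
contain $D$. Here sparsity is not enough. Answering a question of Buci\'c,
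Letzter and Sudakov \cite{BLS}, Fox, He and Wigderson \cite{FHW} constructed
acyclic digraphs of bounded degree whose oriented Ramsey numbers are
superlinear. It is therefore natural to restrict how the edges are arranged.

\begin{definition}
A digraph $D$ is \emph{graded} if its vertices can be split into \emph{layers}
$V_1,\dots,V_h$ so that each edge has its tail in some layer $V_i$ and its head
in the next layer $V_{i+1}$.
\end{definition}

Examples include oriented trees, grids with every edge pointing in a positive
coordinate direction, and in particular the \emph{oriented hypercube}
$\vec Q_k$ on $\{0,1\}^k$. For graded digraphs of bounded degree, a polynomial
bound was proved in \cite{FHW}. Morawski and Wigderson made it linear.

\begin{theorem}[{\cite[Theorem 1.3]{MW}}]\label{thm:MW}
Let $D$ be an $n$-vertex graded digraph with at least one edge, and let
$\Delta^-$, $\Delta^+$ and $\Delta$ be its maximum in-degree, out-degree and
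total degree. Then
\[
  \vec r(D)\le 10^9\Delta^+(\Delta^-)^2\,2^{4\Delta^-}n
  \le 10^9\Delta^3\,2^{4\Delta}n.
\]
\end{theorem}

They also showed that exponential growth in $\Delta$ is necessary.
Theorem~\ref{thm:MW} appears again in the work of Brada\v{c}, Morawski, Sudakov
and Wigderson \cite{BMSW}, who extend its method to digraphs whose edges may skip
a bounded number of layers.

To our knowledge, this method is the only one available for
Theorem~\ref{thm:MW}. It makes two passes through the layers. The first moves
backwards along a median order of the tournament and uses dependent random
choice to fix a host set for each layer. In each host set, only a small
proportion of the tuples are bad, in the sense of having few common
out-neighbors in the next one. The second pass moves forwards and embeds each
layer by the Lov\'asz local lemma, as in \cite{CFS}, so that no two vertices
collide and no in-neighborhood lands on a bad tuple. In \cite{MW}, six sequences
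of parameters are used to make the two passes fit together.

\subsection{Main results}

We give a simpler proof of Theorem~\ref{thm:MW}, which also shows that no
assumption on the out-degrees is needed.

\begin{theorem}\label{thm:main}
Let $d\ge1$ be an integer, and let $D$ be an $n$-vertex graded digraph in which
every in-degree is at most $d$. Then
\[
  \vec r(D)\le(4d+1)\,16^{d+3}\,n.
\]
\end{theorem}

The right-hand side is at most $20480\,d\,2^{4d}n$, so taking $d=\Delta^-$
gives both bounds in Theorem~\ref{thm:MW}. As far as we know, a linear bound
under a restriction on the in-degrees alone is new. Reversing all edges gives
the same result for out-degrees.

Letting $d$ grow from layer to layer in the same proof, we also recover the
bound $\vec r(\vec Q_k)=O(k^3 17^k)$ of \cite[Theorem 1.5]{MW}, with a smaller
polynomial factor.

\begin{theorem}\label{thm:cube}
For every $k\ge1$, we have $\vec r(\vec Q_k)\le16^5(4k+5)17^k$.
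\end{theorem}

The new ingredient is the induction hypothesis: the first $i$ layers have a
\emph{random} embedding whose last layer is well spread over a prescribed target
set. This statement passes directly from one layer to the next. We do not fix
host sets in advance, and we never define or avoid bad tuples, so the local
lemma disappears along with most of the parameters. Nothing deeper than the
inequalities of Jensen, H\"older and Markov is used.

The other ingredients have precedents, although we prove everything we use. The
way we step back along a median order in Lemma~\ref{lem:tuples}, and the choice
to sample $2d$ vertices, come from \cite{MW}, which builds on Dragani\'c et al.\
\cite{Dra}. The random greedy rule in Lemma~\ref{lem:greedy} is due to Lee
\cite[Section 4]{Lee}, as is the idea of analyzing it through moments of the
reciprocal sizes of common neighborhoods. Our moment estimate is a form of
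dependent random choice (see \cite{FS}); similar counts, with a random clique as
the sample, appear in \cite{CL,DS}. Our notion of spread is a variant of the
vertex-spread distributions of Pham, Sah, Sawhney and Simkin \cite{PSSS}.

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}.
Section~\ref{sec:cube} treats the hypercube, and Section~\ref{sec:conclusion}
discusses the limits of the argument.

\paragraph{Notation:}
We write $[m]=\{1,\dots,m\}$ and $(x,y]=\{x+1,\dots,y\}$. Tuples may have
repeated entries. If $S$ is a vertex, a set or a tuple in the host tournament
$T$, then $N^+(S)$ and $N^-(S)$ are its common out- and in-neighborhoods in $T$;
both equal $V(T)$ when $S$ is empty. The in-neighborhood of a vertex $v$ in $D$
is $N_D^-(v)$. An \emph{embedding} is an injective map that preserves directed
edges, and a \emph{random embedding} is a random variable all of whose values
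are embeddings.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Fix $D$ and $d$ as in Theorem~\ref{thm:main}. Let $V_1,\dots,V_h$ be the layers
of $D$, with any empty ones discarded, and write $n_i=|V_i|$ and
$D_i=D[V_1\cup\dots\cup V_i]$. Set
\[
  a_i=16^{d+3}n_i,\qquad b_i=4^{d+5}n_i,\qquad N_i=(4d+1)(a_1+\dots+a_i).
\]
Let $T$ be any tournament on $N=N_h$ vertices. Label its vertices by $[N]$ so
that as many edges as possible go from a smaller label to a larger one. This is
a \emph{median order} (see \cite{HT}), and it has the following property:
\begin{equation}\label{eq:median}
  \text{if $x<y$, then at least half of $x,x+1,\dots,y-1$ are in-neighbors of $y$.}
\end{equation}
Indeed, if this failed, placing $y$ just before $x$ would give a better labeling.

\begin{definition}
A random map $\phi$ into $V(T)$ is \emph{$d$-spread} on a subset $V$ of its
domain if, for all $s\le d$, all distinct $v_1,\dots,v_s\in V$ and all
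$x_1,\dots,x_s\in V(T)$,
\[
  \Pr[\phi(v_1)=x_1,\dots,\phi(v_s)=x_s]\le|V|^{-s}.
\]
\end{definition}

We prove the following stronger statement by induction on $i$.

\begin{theorem}\label{thm:spread}
Let $i\in[h]$ and $N_i\le m\le N$, and let $B\subseteq(m-a_i,m]$ have size at
least $b_i$. Then there is a random embedding of $D_i$ into $T$ that takes its
values in $[m]$, maps $V_i$ into $B$, and is $d$-spread on $V_i$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem~\ref{thm:spread} with $i=h$, $m=N$ and $B=(N-a_h,N]$ shows that $T$
contains $D$. Hence $\vec r(D)\le N_h=(4d+1)16^{d+3}n$.
\end{proof}

\subsection{Proof outline}

Given the target $B$ for $V_i$, we sample $2d$ vertices of $B$ that have many
common in-neighbors in a nearby earlier interval. These in-neighbors become the
target for $V_{i-1}$, and we embed $D_{i-1}$ by induction. Each $v\in V_i$ then
has a list $L_v\subseteq B$ of possible images. Every list contains the whole
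sample, and this makes short lists unlikely. We finish by choosing distinct
images from the lists at random, starting with the shortest list.

To see why losses do not accumulate, write $K=a_i/n_i$. By spreadness, the image
of $N_D^-(v)$ is at most $K^d$ times as likely to equal a given tuple as it
would be if it were uniform on the earlier interval. This factor enters a
$(2d)$th moment, so it costs only a factor $\sqrt K$ in the size of a list.
Since $|B|\ge4^{-d-1}Kn_i$, typical lists are still much longer than $n_i$ once
$K$ is a large multiple of $16^d$. The surplus lets us condition on the success
of the step and still recover the same spreadness.

\subsection{Finding many good samples}

The first lemma supplies the tuples from which we sample. It is the only place
where \eqref{eq:median} is used.

\begin{lemma}\label{lem:tuples}
Let $d,a,a',m$ be positive integers with $(4d+1)a+a'\le m\le N$, and let
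$B\subseteq(m-a,m]$ be nonempty. Then there is an interval $I=(m'-a',m']$ with
$m-(4d+1)a\le m'\le m-a$ such that at least $(|B|/4)^{2d}$ tuples $z\in B^{2d}$
satisfy $|N^-(z)\cap I|\ge4^{-d-1}a'$.
\end{lemma}

\begin{proof}
Let $J$ be the interval that ends at $m-a$ and whose length is the least
multiple of $a'$ that is at least $4da$. As $|J|<4da+a'\le m-a$, we have
$J\subseteq[N]$. Let $y\in B$, and let $t<a$ be the number of vertices strictly
between $J$ and $y$. By \eqref{eq:median}, the number of in-neighbors of $y$ in
$J$ is at least
\[
  \frac{|J|+t}{2}-t\ge\frac{|J|-a}{2}\ge p|J|,
  \qquad\text{where }p=\frac12\Bigl(1-\frac1{4d}\Bigr).
\]
Cut $J$ into intervals of length $a'$. By averaging, one of them, say
$I=(m'-a',m']$, sends at least $pa'|B|$ edges to $B$. Its position is as
required, since $0\le m-a-m'\le|J|-a'<4da$.

Choose $z\in B^{2d}$ uniformly, and put $X=|N^-(z)\cap I|/a'$ and $q=4^{-d-1}$.
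Jensen's inequality and the bound $(1-\frac1{4d})^{2d}\ge\frac12$ give
\[
  \E[X]=\frac1{a'}\sum_{x\in I}\Bigl(\frac{|N^+(x)\cap B|}{|B|}\Bigr)^{2d}
  \ge p^{2d}\ge2q.
\]
As $X\le1$, we also have $\E[X]\le q+\Pr[X\ge q]$. Thus
$\Pr[X\ge q]\ge q\ge4^{-2d}$.
\end{proof}

\subsection{Embedding one layer}

The second lemma picks distinct representatives from a family of lists. It
tolerates some very short lists, which is why we have no bad tuples to avoid.

\begin{lemma}\label{lem:greedy}
Let $(L_v)_{v\in V}$ be a finite family of nonempty finite sets with
$\sum_{v\in V}1/|L_v|\le1/2$. Then there is a random injection $\phi$ on $V$,
with $\phi(v)\in L_v$ for every $v$, such that for all distinct
$v_1,\dots,v_s\in V$ and all $x_1,\dots,x_s$,
\[
  \Pr[\phi(v_1)=x_1,\dots,\phi(v_s)=x_s]\le\prod_{j=1}^s\frac2{|L_{v_j}|}.
\]
\end{lemma}

\begin{proof}
Go through $V$ in nondecreasing order of $|L_v|$, choosing $\phi(v)$ uniformly
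among the unused elements of $L_v$. If $v$ is in position $t$, then
$t/|L_v|\le\sum_{u\in V}1/|L_u|\le1/2$, so at least half of $L_v$ is unused.
Hence, whatever the earlier choices were, $\phi(v)$ takes each value with
probability at most $2/|L_v|$. Multiplying these bounds proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:spread}}\label{sec:induction}

\begin{proof}
For $i=1$, we have $|B|\ge2n_1$, so it suffices to apply Lemma~\ref{lem:greedy}
with $L_v=B$ for every $v\in V_1$.

Now let $i\ge2$. Since $m\ge N_i=(4d+1)a_i+N_{i-1}$ and $N_{i-1}\ge a_{i-1}$, we
may apply Lemma~\ref{lem:tuples} with $a=a_i$ and $a'=a_{i-1}$. We obtain an
interval $I=(m'-a_{i-1},m']$ with $N_{i-1}\le m'\le m-a_i$. As
$4^{-d-1}a_{i-1}=b_{i-1}$, the set
\[
  \mathcal Z=\{z\in B^{2d}:|N^-(z)\cap I|\ge b_{i-1}\}
\]
has size at least $(b_i/4)^{2d}$. Choose $Z\in\mathcal Z$ uniformly at random.
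Given $Z$, let $\psi$ be the random embedding of $D_{i-1}$ that the induction
hypothesis provides for $m'$ and the target set $N^-(Z)\cap I$. For $v\in V_i$,
define
\[
  L_v=N^+\bigl(\psi(N_D^-(v))\bigr)\cap B.
\]
Because $\psi(V_{i-1})\subseteq N^-(Z)$, \emph{every list $L_v$ contains all
entries of $Z$}. In particular, no list is empty.

We first show that short lists are rare. Fix $v\in V_i$, and let
$u_1,\dots,u_r\in V_{i-1}$ be its in-neighbors, where $0\le r\le d$. For
$x\in I^r$, consider the event that $(\psi(u_1),\dots,\psi(u_r))=x$. On this
event $L_v=N^+(x)\cap B$, so it can occur for at most $|N^+(x)\cap B|^{2d}$
values of $Z$. Given any value of $Z$, it has probability at most $n_{i-1}^{-r}$
by spreadness. Therefore
\[
  \Pr[(\psi(u_1),\dots,\psi(u_r))=x]
  \le\frac{|N^+(x)\cap B|^{2d}}{|\mathcal Z|}\cdot n_{i-1}^{-r}.
\]
At most $a_{i-1}^r$ tuples $x$ have positive probability. Dividing by
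$|N^+(x)\cap B|^{2d}$ and summing over these tuples, we get
\[
  \E\bigl[|L_v|^{-2d}\bigr]
  \le\frac{(a_{i-1}/n_{i-1})^r}{|\mathcal Z|}
  \le16^{(d+3)d}\Bigl(\frac4{b_i}\Bigr)^{2d}
  =\Bigl(\frac{4^{d+4}}{b_i}\Bigr)^{2d}
  =(4n_i)^{-2d}.
\]
Now let $1\le s\le d$ and $v_1,\dots,v_s\in V_i$. H\"older's inequality for $2d$
functions, of which $2d-s$ are identically $1$, gives
\begin{equation}\label{eq:moment}
  \E\Biggl[\prod_{j=1}^s\frac1{|L_{v_j}|}\Biggr]
  \le\prod_{j=1}^s\E\bigl[|L_{v_j}|^{-2d}\bigr]^{1/(2d)}\le(4n_i)^{-s}.
\end{equation}

It remains to embed $V_i$. Let $\mathcal G$ be the event that
$\sum_{v\in V_i}1/|L_v|\le1/2$. By \eqref{eq:moment} with $s=1$, this sum has
expectation at most $1/4$, so Markov's inequality gives $\Pr[\mathcal G]\ge1/2$.
Sample $(Z,\psi)$ conditioned on $\mathcal G$, and extend $\psi$ to $V_i$ by
applying Lemma~\ref{lem:greedy} to the lists $L_v$. Call the resulting map
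$\phi$.

The map $\phi$ takes its values in $[m]$ and sends $V_i$ into $B$. It is
injective because the image of $\psi$ lies in $[m']$, which is disjoint from
$B$. It preserves the edges entering $V_i$ by the definition of the lists. Thus
$\phi$ is always an embedding of $D_i$. Finally, for $1\le s\le d$, distinct
$v_1,\dots,v_s\in V_i$ and any $x_1,\dots,x_s$, Lemma~\ref{lem:greedy} and
\eqref{eq:moment} give
\[
  \Pr[\phi(v_1)=x_1,\dots,\phi(v_s)=x_s]
  \le\E\Biggl[\prod_{j=1}^s\frac2{|L_{v_j}|}\Biggm|\mathcal G\Biggr]
  \le\frac{2^s(4n_i)^{-s}}{\Pr[\mathcal G]}\le n_i^{-s}.
\]
So $\phi$ is $d$-spread on $V_i$, and the induction is complete.
\end{proof}

\section{Proof of Theorem \ref{thm:cube}}\label{sec:cube}

The low layers of the hypercube have small in-degrees, so we run the $i$th step
of the induction with $d=i$.

\begin{proof}
For $i\in[k+1]$, let $V_i$ consist of the vectors with exactly $i-1$ ones. Then
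$n_i=\binom{k}{i-1}$, and every vertex of $V_i$ has in-degree $i-1$. Redefine
\[
  a_i=16^{i+4}n_i,\qquad b_i=4^{i+5}n_i,\qquad N_i=\sum_{j=1}^i(4j+1)a_j,
\]
and let $T$ have $N=N_{k+1}$ vertices. We claim that Theorem~\ref{thm:spread}
holds for these values, with ``$i$-spread on $V_i$'' in its conclusion.

The base case is unchanged. The only facts about the parameters needed for the
step from $i-1$ to $i$ in Section~\ref{sec:induction} are
\begin{gather*}
  N_i=(4d+1)a_i+N_{i-1},\qquad N_{i-1}\ge a_{i-1},\\
  a_{i-1}=16^{d+3}n_{i-1},\qquad 4^{-d-1}a_{i-1}\ge b_{i-1},\qquad b_i=4^{d+5}n_i,
\end{gather*}
and all of them hold with $d=i$. The spreadness of $\psi$ is applied only to
in-neighborhoods of vertices of $V_i$. These have size $i-1\le d$, so it is
enough that $\psi$ is $(i-1)$-spread on $V_{i-1}$. The step then produces an
embedding that is $i$-spread on $V_i$, which proves the claim. Taking $i=k+1$,
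$m=N$ and $B=(N-a_{k+1},N]$, we conclude that
\[
  \vec r(\vec Q_k)\le\sum_{j=0}^k(4j+5)16^{j+5}\binom kj
  \le16^5(4k+5)17^k.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Morawski and Wigderson deduce their hypercube bound from a refinement of
Theorem~\ref{thm:MW} that allows an arbitrary in-degree bound for each layer
\cite[Theorem 2.1]{MW}. Section~\ref{sec:cube} recovers this application, but we
do not claim the refinement in general. Their lower bound is a separate result,
which we have not revisited.

Our argument does not improve the base $16$, and a rough calculation indicates
why. Ignoring constant factors, a sample of $\ell>d$ vertices and intervals of
length $Kn_i$ lead to lists of size $2^{-\ell}K^{1-d/\ell}n_i$. For this to
exceed $n_i$ we need $K\ge2^{\ell^2/(\ell-d)}$, and the exponent is smallest at
$\ell=2d$, where it equals $4d$.

Finally, the digraphs in Theorem~\ref{thm:main} have $d$-degenerate underlying
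graphs, but their maximum degree is unrestricted. For general acyclic digraphs,
bounded degeneracy does not even guarantee a polynomial oriented Ramsey number
\cite{BMSW2}. We do not know what happens in the graded case.

\begin{question}
Is $\vec r(D)=O_d(n)$ for every $n$-vertex graded digraph $D$ whose underlying
graph is $d$-degenerate?
\end{question}

\end{document}
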